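\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\begin{center}
\textbf{\Large Simplicity and complete spectrum of all irreducible XXX chains,\\[3pt]
and a counterexample to perfect integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{itemize}
\item[] \textbf{Abstract}\quad We study the transfer matrices of rational $\gl_n$ spin chains with an arbitrary finite-dimensional irreducible representation at each site. The boundary conditions are periodic, or twisted by an invertible matrix with distinct eigenvalues. Whenever the chain is an irreducible Yangian module, we prove that its joint spectrum is simple and we characterize it by explicit equations. No genericity is required of the inhomogeneities, and all homogeneous chains are included. We then show that simplicity does not extend to all irreducible Yangian modules: for every $n\ge3$ and each of these boundary conditions, some irreducible module has a degenerate joint eigenvalue. The perfect integrability conjectures for $\mathrm Y(\gl_n)$ therefore hold for every tensor product of evaluation modules, but hold in full only for $n=2$.
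\end{itemize}

\tableofcontents

\section{Introduction}

Niccoli \cite{N} solved the antiperiodic XXX chain with arbitrary spins by Sklyanin's separation of variables (SOV). His Theorem 4.1 states that each transfer matrix eigenvalue has a single eigenvector, and that the eigenvalues are the solutions of a discrete system of equations. It assumes that no two inhomogeneities are congruent modulo the crossing parameter. This excludes the homogeneous chain, and neither conclusion passes formally to the homogeneous limit: eigenspaces may grow, and the equations attached to different sites coincide.

Much of the later work keeps a genericity assumption. Maillet and Niccoli \cite{MN1,MN2} built SOV bases from the transfer matrices themselves, and Ryan and Volin \cite{RV} treated $\gl_n$ in arbitrary representations. Ilin, Mashanova-Golikova and Rybnikov \cite{IMR} obtained a cyclic vector for every regular diagonal twist when the inhomogeneities are generic.

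For special inhomogeneities, the closest results are those of Mukhin, Tarasov and Varchenko \cite{MTV0,MTV} on chains of vector representations; see \cite{CLV} for the supersymmetric case. Simplicity for irreducible chains of symmetric powers, and so for $n=2$, can be deduced from \cite{MTV}, because these modules are quotients of the cyclic modules studied there. This argument does not reach other highest weights, such as the homogeneous $\gl_3$ chain in the adjoint representation. For $n=2$ see also \cite{MG} and the $Q$-system of \cite{HJZ}. The general expectation was formulated by Lu \cite[Conjectures 1.1 and 1.2]{Lu}: on every finite-dimensional irreducible Yangian module, the transfer matrices should have a cyclic vector and generate a Frobenius algebra. He calls this \emph{perfect integrability}.

Here we prove two theorems. Theorem \ref{main} gives simplicity, perfect integrability and the complete spectrum of every irreducible tensor product of evaluation modules, in any rank. Theorem \ref{counter} disproves both of Lu's conjectures for every $n\ge3$, and for every twist that they allow. As in \cite{N}, \emph{simple} means that every joint eigenspace is a line.

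Our starting point is the description of eigenvalues by quasi-exponentials in \cite{MTV}. After adding auxiliary sites, we show that the variety of all eigenvalues is smooth at an irreducible chain, and this forces simplicity. Smoothness comes from a normal form built from commuting rescalings of matrices. They commute because the highest weights of an irreducible chain are weakly separated \cite{Mol02,LZ}. The counterexample comes from a singular point of the analogous variety for another irreducible module.

\section{Twisted rational $\gl_n$ models}

\subsection{Representations}

We use the conventions of \cite{Mol02,Mol}. The Yangian $\mathrm Y(\gl_n)$ is generated by the coefficients of series $\M_{ij}(u)=\delta_{ij}+O(u^{-1})$, with
\begin{equation}
(u-v)[\M_{ij}(u),\M_{kl}(v)]=\M_{kj}(u)\M_{il}(v)-\M_{kj}(v)\M_{il}(u)
\end{equation}
and coproduct $\M_{ij}\mapsto\sum_k\M_{ik}\otimes\M_{kj}$. For a partition $\la$ with at most $n$ rows, $V_\la(z)$ is the irreducible $\gl_n$-module $V_\la$ with $\M_{ij}(u)=\delta_{ij}+e_{ij}/(u-z)$. We write $V(z)$ for the vector representation. A \emph{chain} is a module
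\begin{equation}\label{chain}
\V=V_{\la^1}(z_1)\otimes\cdots\otimes V_{\la^\N}(z_\N).
\end{equation}
Multiplying $\M(u)$ by a scalar series does not affect the spectral problem, and it turns $V_\la(z)$ into $V_{\la+(1^n)}(z+1)$. So every tensor product of finite-dimensional irreducible evaluation modules can be brought to a \emph{normalized} form (\ref{chain}), in which any two $z_a$ are equal or differ by a non-integer.

Given $m\ge n+\la_1$, we encode $\la$ by the $n$-element set
\begin{equation}
I(\la)=\{m-n+i-\la_i:\ 1\le i\le n\}\subset[1,m],
\end{equation}
and put $I_a=I(\la^a)$. A \emph{cut} for a pair $(I,J)$ of such sets is an $r\in[0,m)$ such that, in the order $r+1,\dots,m,1,\dots,r$, all of $I\setminus J$ precedes all of $J\setminus I$. The sets are \emph{weakly separated} if a cut exists. We then put
\begin{equation}
w(I,J)=|J\cap[1,r]|-|I\cap[1,r]|.
\end{equation}
This is the maximum of the same expression over all $r$, so it is nonnegative and independent of the cut.

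We use the following known facts.
\begin{itemize}
\item[(F1)] $V_\la(z)$ is a subquotient of $\bigotimes V(z-c)$, where $c$ runs over the contents of the boxes of $\la$. The one-dimensional module $V_{(1^n)}(z)$ is a submodule, for a suitable order of the factors \cite[Chapter 6]{Mol}.
\item[(F2)] A normalized chain is irreducible if and only if $I_a$ and $I_b$ are weakly separated whenever $z_a=z_b$ \cite[Theorems 1.1 and 1.2]{Mol02}.
\item[(F3)] The Grothendieck ring is commutative, and $[V_\la(z)]=\det\big([V_{(\la_i-i+j)}(z+j-1)]\big)_{i,j=1}^n$, where a row of negative length gives zero. This is the Cherednik--Bazhanov--Reshetikhin formula \cite{BR}; it is the Jacobi--Trudi form of the character formula in \cite[Section 8.5]{Mol}.
\item[(F4)] Let $\HH$ be a composition factor of a chain with integer $z_a$, and let $y_1,\dots,y_K$ lie in distinct nonzero classes of $\C/\Z$. Then $\HH\otimes V(y_1)\otimes\cdots\otimes V(y_K)$ is irreducible; see for instance \cite{GW}.
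\end{itemize}

\subsection{Transfer matrices}

For a twist $q=(q_1,\dots,q_n)\in(\C^\times)^n$ put $\T_0=1$ and
\begin{equation}
\T_k(u)=\sum_{j_1<\dots<j_k}q_{j_1}\cdots q_{j_k}\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,\M_{j_{\sigma(1)}j_1}(u)\cdots\M_{j_{\sigma(k)}j_k}(u-k+1).
\end{equation}
Their coefficients generate a commutative algebra $\mathcal B$, the Bethe algebra. We consider two cases.
\begin{itemize}
\item[(R)] The $q_i$ are distinct. The \emph{sector} $\V[d]$ is the weight space of weight $d=(d_1,\dots,d_n)$.
\item[(P)] All $q_i=1$. The sector $\V[d]$ is the space of $\gl_n$-singular vectors of dominant weight $d$.
\end{itemize}
The twist $\sigma^x$ of \cite{N} is conjugate to $q=(1,-1)$. The algebra $\mathcal B$ preserves the sectors, and different sectors have different eigenvalues \cite[Section 4]{MTV}. So we may treat one sector at a time.

\begin{lemma}\label{form}
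For a sector of a finite-dimensional irreducible module, the following are equivalent: the spectrum is simple; $\mathcal B$ has a cyclic vector; the sector is perfectly integrable.
\end{lemma}

\begin{proof}
The anti-automorphism $\M_{ij}\mapsto\M_{ji}$ fixes each $\T_k$. The contravariant form is nondegenerate on each sector, so the sector is a self-dual $\mathcal B$-module. A $\mathcal B$-module has simple spectrum exactly when its dual is cyclic. A cyclic self-dual module is the regular representation of a Frobenius algebra.
\end{proof}

Fix the $\la^a$ and $d$, with $|d|=\sum_a|\la^a|$. Let $S$ be the smooth variety of parameters $s=(q,z_1,\dots,z_\N)$. The twist varies in case (R) and is fixed in case (P).

\begin{lemma}\label{generic}
For generic $s\in S$, the algebra $\mathcal B$ has $\dim\V[d]$ distinct eigenvalues on $\V[d]$.
\end{lemma}

\begin{proof}
The condition is open, so it is enough to verify it in a limit. In case (R), let all $q_{k+1}/q_k\to0$. Then $\T_k/(q_1\cdots q_k)$ tends to the $k$-th leading quantum minor. These minors separate a Gelfand--Tsetlin basis when the $z_a$ are distinct modulo $\Z$ \cite{NT}. In case (P), dilate $u$ and the $z_a$ by a factor tending to infinity. Then $\sum_k(-1)^k\T_k(u)e^{-k\partial_u}$, suitably rescaled, tends to the generating operator of the Gaudin model. For distinct real $z_a$, the Gaudin algebra is diagonalizable with simple spectrum on singular vectors \cite[Section 6]{MTV2}.
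\end{proof}

\section{Baxter equation and flags of lattices}

\subsection{Polynomial solutions}

Let $\Omega_d$ be the space of tuples $f=(f_1,\dots,f_n)$ of monic polynomials of the following form. In case (R), $\deg f_i=d_i$. In case (P), $\deg f_i=d_i+n-i$, and $f_i$ contains no monomial $u^{\deg f_j}$ with $j>i$. This is an affine space of dimension $|d|$. Put $F(u)=(q_i^uf_i(u))_{i=1}^n$, and let $W_f(u)$ be the monic polynomial of degree $|d|$ proportional to
\begin{equation}
(q_1\cdots q_n)^{-u}\det\big(F(u-1),\dots,F(u-n)\big).
\end{equation}
For each site put $W_a(u)=\prod(u-z_a+c)$, the product running over the contents of the boxes of $\la^a$.

\begin{proposition}[\cite{MTV}]\label{baxter}
There is a unique tuple $f$ of this form, with operator coefficients in the image of $\mathcal B$ on $\V[d]$, such that
\begin{equation}\label{TQ}
\sum_{k=0}^n(-1)^k\T_k(u)F(u-k)=0 .
\end{equation}
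Its coefficients generate that image and are regular functions of $s$. Moreover $W_f=\prod_aW_a$.
\end{proposition}

For vector representations this is contained in Theorems 5.2 and 6.3 of \cite{MTV}; regularity in $s$ follows from the recursions in their Lemmas 5.1 and 6.2. The identities are polynomial in the inhomogeneities, so they hold for every order of the factors. By (F1) they pass to all chains and to their subquotients. From now on we identify a joint eigenvalue with its tuple $f\in\Omega_d$.

Let $X\subset S\times\Omega_d$ be the variety of pairs $(s,f)$ such that $f$ is an eigenvalue at $s$. Consider the $\mathcal O(S)$-algebra generated by the coefficients of $f$ acting on $\V[d]\otimes\mathcal O(S)$. It is finite and torsion free over $\mathcal O(S)$, and it is reduced by Lemma \ref{generic}. Hence it equals $\mathcal O(X)$, and every component of $X$ dominates $S$.

\subsection{The flag attached to a cluster}\label{cluster}

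Fix $s^0\in S$. A \emph{cluster} is the set of sites with $z^0_a$ equal to a given number $z$, provided that no other site has its parameter in $z+\Z$. In this subsection $a$ and $b$ run over one cluster. Put
\begin{equation}
\zeta_a=z_a-z,\qquad t_a=\ep-\zeta_a,\qquad p=\prod_at_a,\qquad p_j=\prod_{a:\ j\in I_a}t_a,\qquad u_j=z-m-1+j+\ep .
\end{equation}
Define column vectors and an $n\times m$ matrix by
\begin{equation}\label{G}
g_j=\big(q_i^jf_i(u_j)\big)_i\quad(1\le j\le m),\qquad g_j=p\,\big(q_i^jf_i(u_j)\big)_i\quad(j>m),\qquad G(\ep)=(g_1,\dots,g_m).
\end{equation}
Let $R$ be the completed local ring of $X$ at a point over $s^0$. Put $\OO=R[[\ep]]$ and $\OO_a=\OO[t_b^{-1}:b\ne a]$. The differences $\zeta_a-\zeta_b$ are not zero divisors in $R$. So $t_b$ is not a zero divisor modulo any power of $t_a$, and
\begin{equation}\label{cap}
\bigcap_a\OO_a=\OO\qquad\text{inside }\OO[p^{-1}].
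\end{equation}
For $0\le j\le m$ let $L_j$ be the $\OO$-span of $g_{j+1},\dots,g_{j+n}$, and extend by $L_{j+m}=pL_j$. Intervals of indices are read modulo $m$ when they are compared with the $I_a$.

\begin{lemma}\label{lattices}
\textsf{I)} We have $L_0=\OO^n$ and $L_m=pL_0$. For $1\le j\le m$, the module $L_j$ has the basis $p_jg_j,g_{j+1},\dots,g_{j+n-1}$. Thus $L_{j-1}/L_j\simeq\OO/(p_j)$ is generated by $g_j$.

\textsf{II)} For $r\le r'\le r+m$,
\begin{equation}\label{sandwich}
\Big(\prod_{a:\ I_a\cap(r,r']\ne\emptyset}t_a\Big)L_r\ \subset\ L_{r'}\ \subset\ \Big(\prod_{a:\ I_a\subset(r,r']}t_a\Big)L_r .
\end{equation}

\textsf{III)} At $\ep=\zeta_a$, the matrix of the inclusion $L_{r'}\subset L_r$ has rank at most $n-|I_a\cap(r,r']|$, in the sense that its larger minors vanish.
\end{lemma}

\begin{proof}
\textsf{I)} The polynomial $W_f$ does not vanish at $z-m+n$ or at $z+n$. This gives the values of $L_0$ and $L_m$. Let $\Pi(u)=\prod(u-z_c)$, over all sites $c$ of the chain. Then $P_k(u)=\Pi(u)\cdots\Pi(u-k+1)\T_k(u)$ is a polynomial, and the quantum determinant is
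\begin{equation*}
P_n(u)=q_1\cdots q_n\prod_c\prod_{i=1}^n(u-z_c+\la^c_i-i+1).
\end{equation*}
The vector $\psi_j=\Pi(u_1)\cdots\Pi(u_j)\,(q_i^jf_i(u_j))_i$ is a unit multiple of $g_j$. Equation (\ref{TQ}) gives $\sum_k(-1)^kP_k(u_{j+n})\psi_{j+n-k}=0$. Here $P_0=1$, and $P_n(u_{j+n})$ is a unit multiple of $p_j$. The claim follows.

\textsf{II)} Over $\OO_a$ we have $t_aL_r=L_{r+m}\subset L_{r'}\subset L_r$. The last inclusion is an equality if $I_a$ misses $(r,r']$, and the first is an equality if $I_a\subset(r,r']$. Now use (\ref{cap}).

\textsf{III)} Let $\kappa$ be the fraction field of $R$ modulo a minimal prime. Over $\kappa[[t_a]]$, the quotient $L_r/L_{r'}$ is killed by $t_a$ and has length $|I_a\cap(r,r']|$. So the stated rank is attained over $\kappa$. Since $R$ is reduced, the larger minors vanish in $R$.
\end{proof}

\subsection{Schubert conditions}

Let $\Sigma_I$ be the variety of $n\times m$ matrices whose last $m-j$ columns have rank at most $|I\cap(j,m]|$, for every $j$. For $I=I(\la)$ this is a matrix Schubert variety, irreducible of codimension $|\la|$. The \emph{Schubert condition at the site $a$} is
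\begin{equation}\label{schubert}
\big(q_i^jf_i(z_a-m-1+j)\big)_{i,j}\in\Sigma_{I_a},\qquad\text{that is,}\qquad G(\zeta_a)\in\Sigma_{I_a}.
\end{equation}
For a vector site $V(y)$ it says that $W_f(y)=0$. Let $X^\circ\subset S\times\Omega_d$ be the set where the $W_a$ are pairwise coprime and (\ref{schubert}) holds at every site.

\begin{proposition}\label{closure}
$X$ is the closure of $X^\circ$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lattices} \textsf{III)} with $r=0$, at the points where each site forms a cluster by itself. These points are dense, so (\ref{schubert}) holds on all of $X$.

Under (\ref{schubert}), the corank of $(F(u-1),\dots,F(u-n))$ at $u=z_a-c$ is at least the number of boxes of $\la^a$ with content $c$. Hence $W_a$ divides $W_f$, and $W_f=\prod_aW_a$ on $X^\circ$. The map $f\mapsto W_f$ is finite \cite[Sections 5.3 and 6.3]{MTV}, so $X^\circ\to S$ has finite fibres. By the codimension count, every component of $X^\circ$ has dimension at least $\dim S$. It therefore dominates $S$.

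The span of the components of $F$ is a point of a Grassmannian, on which (\ref{schubert}) defines a Schubert variety of class $\sigma_{\la^a}$. In case (P), the closure of $\Omega_d$ is a Schubert variety dual to $\sigma_d$. In case (R) it is $\prod_i\mathbb P^{d_i}$, and $\sigma_\la$ restricts to the Schur polynomial in the hyperplane classes. In both cases the intersection number of this closure with $\prod_a\sigma_{\la^a}$ is $\dim\V[d]$. The Grassmannian is homogeneous, so this number bounds the number of isolated intersection points \cite[Section 12.2]{Ful}. By Lemma \ref{generic}, $X$ and $X^\circ$ have the same generic fibres. All components of both dominate $S$, and the result follows.
\end{proof}

\section{$\T$-spectrum characterization}

In this section $\V$ is a normalized irreducible chain with parameters $s^0$, and $m\ge2n+\max_a\la^a_1$. The sites split into clusters. The sets $I_a$ of one cluster are pairwise weakly separated by (F2), and they are disjoint from $[1,n]$.

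\subsection{Commuting rescalings}

Write $\Delta_I(G)$ for the minor of $G$ on the columns $I$. If it is invertible, expand $g_k=\sum_{j\in I}c_{jk}g_j$, and let $\phi_I(t)G$ be the matrix with columns
\begin{equation}
\sum_{j\in I,\ j<k}t\,c_{jk}\,g_j+\sum_{j\in I,\ j\ge k}c_{jk}\,g_j,\qquad k=1,\dots,m .
\end{equation}
Then $\phi_I(t)\phi_I(t')=\phi_I(tt')$ and $\phi_I(0)G\in\Sigma_I$. The map $\phi_I(t)$ commutes with left multiplication by $GL_n$ and with rescaling of the columns.

For a cluster and a commutative $\C$-algebra $A$, let $U(A)$ be the set of $n\times m$ matrices over $A$ for which $\Delta_{[1,n]}$ and all the $\Delta_{I_a}$ are invertible.

\begin{lemma}\label{commute}
Let $I,J$ be two of the sets $I_a$ of a cluster, and let $t,t'\in A^\times$. On $U(A)$ we have
\begin{equation}\label{homog}
\Delta_I(\phi_J(t)G)=t^{w(I,J)}\Delta_I(G),\qquad \phi_I(t)\phi_J(t')=\phi_J(t')\phi_I(t).
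\end{equation}
In particular, the $\phi_{I_a}(t)$ are commuting bijections of $U(A)$.
\end{lemma}

\begin{proof}
Both statements are algebraic identities, so we may take $A=\C$. Let $r$ be a cut for $(I,J)$, and let $<_r$ be the order starting at $r+1$. With $[\,\cdot\,]$ denoting truth value,
\begin{equation}\label{rotate}
[j<k]=[j<_rk]+[j\le r]-[k\le r].
\end{equation}
Expand the columns in the basis indexed by $J$. Then $\Delta_I/\Delta_J=\pm\det(c_{jk})$, with $j\in J\setminus I$ and $k\in I\setminus J$. For these pairs $[j<_rk]=0$, and (\ref{rotate}) gives the first identity.

By (\ref{rotate}), replacing $<$ by $<_r$ changes each $\phi$ by a left multiplication and a fixed rescaling of the columns. Suppose that the modified maps commute. Then the two composites in (\ref{homog}) differ by an element of $GL_n$. That element is the identity, because both composites fix the first $n$ columns. So it is enough to prove commutation when $I\setminus J\subset[1,\ell]$ and $J\setminus I\subset(\ell,m]$ for some $\ell$.

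Let $V^I_{<k}$ and $V^I_{\ge k}$ be the spans of the $g_j$, $j\in I$, with $j<k$ and with $j\ge k$. The map $\phi_I(t)$ sends $g_k$ to $D_k^Ig_k$, where $D^I_k$ is $t$ on $V^I_{<k}$ and $1$ on $V^I_{\ge k}$. Define $D^J_k$ in the same way with $t'$. Fix $k\le\ell$, and note that the columns indexed by $I\cap J$ are fixed by both maps.

First, $\phi_I(t)$ does not change $D^J_k$. Indeed, $V^J_{<k}$ is spanned by columns in $I\cap J$. For $b\in J\setminus I$, the vector $D^I_bg_b-tg_b$ is a combination of columns $j\in I\cap J$ with $j>b$. So $V^J_{\ge k}$ is unchanged too.

Second, $\phi_J(t')$ replaces $V^I_{<k}$ and $V^I_{\ge k}$ by their images under $D^J_k$. Since $V^J_{<k}\subset V^I_{<k}$, the space $V^I_{<k}$ is unchanged by $\phi_J(t')$ and stable under $D^J_k$. For $a\in I\setminus J$ with $a\ge k$, the vector $D^J_ag_a-D^J_kg_a$ is a combination of columns $j\in I\cap J$ with $k\le j<a$, and $D^J_k$ fixes these. This proves the claim for $V^I_{\ge k}$. Thus $D^I_k$ is replaced by $D^J_kD^I_k(D^J_k)^{-1}$.

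Both composites therefore send $g_k$ to $D^J_kD^I_kg_k$. Reversing the order of the columns exchanges the roles of $I$ and $J$, and turns $\phi(t)$ into $\phi(t^{-1})$ up to a rescaling of columns. This settles $k>\ell$.
\end{proof}

The first identity in (\ref{homog}) is a classical counterpart of the quasi-commutation of minors in \cite{LZ}. For a related tropical form of weak separation, see \cite{Early}.

Let $R$ be a complete local $\C$-algebra, with elements $\zeta_a$ in its maximal ideal. We call a matrix $G$ over $R[[\ep]]$ \emph{admissible} if
\begin{equation}\label{normal}
G=\prod_a\phi_{I_a}(\ep-\zeta_a)\,G^\flat\qquad\text{for some }G^\flat\in U(R[[\ep]]),
\end{equation}
where the product is computed over $R[[\ep]][p^{-1}]$.

\begin{theorem}\label{main}
Let $\V$ be a normalized irreducible chain, with a twist of type (R) or (P).
\begin{itemize}
\item[\textsf{I)}] The joint spectrum of the transfer matrices on each sector $\V[d]$ is simple, and $\V[d]$ is perfectly integrable.
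\item[\textsf{II)}] A tuple $f\in\Omega_d$ is a joint eigenvalue if and only if $W_f=\prod_aW_a$ and, for each cluster, the matrix $G(\ep)$ of (\ref{G}) is admissible over $\C[[\ep]]$. Explicitly, admissibility means:
\begin{itemize}
\item[(a)] each $\Delta_{I_a}(G)$ vanishes at $\ep=0$ to order exactly $\sum_bw(I_a,I_b)$;
\item[(b)] the matrix $\prod_a\phi_{I_a}(\ep^{-1})\,G$ has no pole at $\ep=0$.
\end{itemize}
\end{itemize}
\end{theorem}

Under the hypothesis of \cite{N} every cluster is a single site, and irreducibility is automatic. The proof of the theorem occupies the next two subsections.

\subsection{Normal form of the eigenvalues}

We return to the ring $\OO$ of Section \ref{cluster}. The results of this subsection concern one weakly separated cluster, and they use no assumption on the other sites.

\begin{lemma}\label{tight}
In $\OO$, the minor $\Delta_{I_a}(G)$ is a unit multiple of $\prod_bt_b^{\,w(I_a,I_b)}$.
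\end{lemma}

\begin{proof}
Let $r$ be a cut for $(I_a,I_b)$. By (\ref{schubert}), the columns $I_a$ of $G(\zeta_b)$ have rank at most $|I_a\cap[1,r]|+|I_b\cap(r,m]|=n-w(I_a,I_b)$. So the product divides $\Delta_{I_a}(G)$ at generic points of $X$. As the product is monic and $X$ is reduced, it divides the minor in $\mathcal O(X)[\ep]$.

Let $\theta\in\mathcal O(X)$ be the value of the quotient at $\ep=\zeta_a$. Its determinant on $\V[d]$ is a regular function on $S$, and we must show that it does not vanish at $s^0$. If it did, it would vanish on a hypersurface through $s^0$. It would then vanish at a nearby point where $\zeta_a$ equals at most one other $\zeta_b$. So it suffices to treat clusters with one or two sites.

For one site, Lemma \ref{lattices} \textsf{I)} shows that the columns $I_a$ are a basis of $L_0/t_aL_0$. For two sites, put $I=I_a$ and $J=I_b$, and specialize the lattices to $\C[[\ep]]$, so that $p=\ep^2$. Choose a cut $r$, and choose $\ell\in[r,r+m]$ separating $I\setminus J$ from $J\setminus I$. For $r\le j\le r+m$ put
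\begin{equation*}
i_j=|I\cap(j,r+m]|,\qquad k_j=|J\cap(j,r+m]|,\qquad \rho_j=\dim\,(L_j+\ep L_r)/\ep L_r .
\end{equation*}
Lemma \ref{lattices} \textsf{III)} gives $\rho_j\le i_j$. We prove the reverse inequality.

If $j\le\ell$, the nonzero steps between $L_r$ and $L_j$ are indexed by $I\cap(r,j]$. So $L_r/L_j$ is generated by $n-i_j$ elements, and $\rho_j\ge i_j$. If $j\ge\ell$, the nonzero steps between $L_j$ and $L_{r+m}=\ep^2L_r$ are indexed by $J\cap(j,r+m]$. So $Q=L_j/\ep^2L_r$ has length $i_j+k_j$ and is generated by $k_j$ elements. Hence $\rho_j=\dim\ep Q\ge i_j$.

Thus $\rho_j$ drops exactly at the elements of $I$. The generators of these steps form a basis of $L_r$. They are the $g_j$ with $j\in I$, $j>r$, and the $\ep^2g_j$ with $j\in I$, $j\le r$. Comparing determinants gives
\begin{equation*}
\operatorname{ord}\Delta_I+2|I\cap[1,r]|=|I\cap[1,r]|+|J\cap[1,r]|,
\end{equation*}
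that is, $\operatorname{ord}\Delta_I=w(I,J)$.
\end{proof}

\begin{proposition}\label{admissible}
The matrix $G$ is admissible over $\OO$.
\end{proposition}

\begin{proof}
By Lemma \ref{tight}, $G\in U(\OO[p^{-1}])$, so $G^\flat=\prod_a\phi_{I_a}(t_a^{-1})G$ is defined. By (\ref{homog}), its minors $\Delta_{I_a}$ and $\Delta_{[1,n]}$ are units of $\OO$.

Fix $a$. Since $w(I_a,I_a)=0$, the minor $\Delta_{I_a}(G)$ is a unit of $\OO_a$. For $j<k$, the coefficient $c_{jk}$ relative to $I_a$ lies in $t_a\OO_a$, by (\ref{schubert}). Hence $\phi_{I_a}(t_a^{-1})G$ has entries in $\OO_a$, and by (\ref{homog}) it lies in $U(\OO_a)$. The remaining factors $\phi_{I_b}(t_b^{-1})$ preserve $U(\OO_a)$. By Lemma \ref{commute} they may be applied last, so $G^\flat$ has entries in $\OO_a$. This holds for every $a$, and (\ref{cap}) concludes the proof.
\end{proof}

\subsection{Auxiliary sites and smoothness}

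Put $K=m\N$. Choose $\eta_1,\dots,\eta_K$ distinct from each other and from the $z_a^0$ modulo $\Z$. Consider the enlarged chain
\begin{equation}
\tilde\V=\V\otimes\bigotimes_{k=1}^K\bigotimes_{j=0}^{n-1}V(y_{kj}),\qquad \tilde d=d+(K,\dots,K),
\end{equation}
with its varieties $\tilde S$ and $\tilde X$. Let $\tilde s^0$ be the point given by $s^0$ and $y^0_{kj}=\eta_k+j$. We order the new factors as in (F1), so that at $\tilde s^0$ the module $\V\otimes\bigotimes_kV_{(1^n)}(\eta_k)$ is a submodule. The purpose of the enlargement is that the coefficients of $1,u,\dots,u^{K-1}$ in each $f_i$ are free coordinates on $\Omega_{\tilde d}$. Below, clusters always refer to the original sites.

\begin{lemma}\label{lift}
Let $R'\to R$ be a surjection of complete local $\C$-algebras, with $R'$ a domain. Let $(q,z)$ be an $R'$-point of $S$ centred at $s^0$, with the $\zeta_a$ of each cluster distinct. Let $f\in\Omega_{\tilde d}(R)$ have admissible matrices $G$, and suppose that $W_f$ has a simple root at each $y^0_{kj}$ modulo the maximal ideal.

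Then $f$ has a lift $f'\in\Omega_{\tilde d}(R')$ such that $(q,z,y',f')$ is an $R'$-point of $\tilde X$. Here $y'_{kj}$ is the root of $W_{f'}$ lifting $y^0_{kj}$.
\end{lemma}

\begin{proof}
For each cluster, lift the entries of $G^\flat$ arbitrarily to $\OO'=R'[[\ep]]$, and apply $\prod_a\phi_{I_a}(t_a)$. Call the result $G''$. For each $a$, Lemma \ref{commute} gives $G''=\phi_{I_a}(t_a)G^{(a)}$ with $G^{(a)}\in U(\OO'_a)$. By (\ref{cap}), $G''$ has entries in $\OO'$. It lifts $G$, and $G''(\zeta_a)\in\Sigma_{I_a}$.

Take any lift of $f$. By the Chinese remainder theorem, we can add to its components polynomials of degree less than $m\N$, with coefficients in $\ker(R'\to R)$, so that the matrix of each cluster becomes congruent to $G''$ modulo $p$. The resulting $f'$ satisfies (\ref{schubert}) at the original sites. The roots $y'_{kj}$ exist by Hensel's lemma, and they give (\ref{schubert}) at the auxiliary sites. Over the fraction field of $R'$, the polynomials $W_a$ of all sites are pairwise coprime. So the generic point of $\operatorname{Spec}R'$ maps to $\tilde X^\circ$, and Proposition \ref{closure} applies.
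\end{proof}

\begin{proposition}\label{smooth}
$\tilde X$ is smooth at every point $x$ over $\tilde s^0$.
\end{proposition}

\begin{proof}
Let $R$ and $R'$ be the completed local rings at $x$ of $\tilde X$ and of $\tilde S\times\Omega_{\tilde d}$. By Proposition \ref{admissible}, Lemma \ref{lift} applies to the tautological $f$. By uniqueness in Hensel's lemma, the $y'_{kj}$ reduce to the coordinates $y_{kj}$. We obtain a homomorphism $R\to R'$ whose composite with $R'\to R$ is the identity. A retract of a power series ring is formally smooth, so $R$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textsf{I)} Let $A$ be the completed local ring of $\tilde S$ at $\tilde s^0$. The free $A$-module $\tilde\V[\tilde d]\otimes A$ is a direct sum of summands $\mathcal E_x$, one for each point $x\in\tilde X$ over $\tilde s^0$. Each $\mathcal E_x$ is a module over $R=\hat{\mathcal O}_{\tilde X,x}$, which is finite over $A$ and has the same dimension. So $\mathcal E_x$ has depth $\dim R$.

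The ring $R$ is regular, so $\mathcal E_x$ is free over $R$ by the Auslander--Buchsbaum formula. Its rank is one by Lemma \ref{generic}. The generalized eigenspace of $x$ at $\tilde s^0$ is therefore the regular representation of $R/\mathfrak m_AR$. This ring is a complete intersection, so its socle is a line. Hence the spectrum on $\tilde\V[\tilde d]$ is simple at $\tilde s^0$.

The same then holds on the submodule $\V\otimes\bigotimes_kV_{(1^n)}(\eta_k)$. Its transfer matrices are scalar multiples of those of $\V$, so the spectrum on $\V[d]$ is simple. Lemma \ref{form} gives the rest.

\textsf{II)} Necessity follows from Propositions \ref{baxter} and \ref{admissible}. Conversely, let $f$ satisfy the conditions, and put $\omega(u)=\prod_k(u-\eta_k+1)$. Then $\omega f$ defines a point of $\Omega_{\tilde d}$, after a change of basis in case (P). Its matrices are admissible, and $W_{\omega f}=W_f\prod_{k,j}(u-y^0_{kj})$. Lemma \ref{lift}, with $R=\C$ and $R'=\hat{\mathcal O}_{S,s^0}$, shows that $(\tilde s^0,\omega f)\in\tilde X$.

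Cut $\tilde X$ by the $nK$ equations saying that all $n$ polynomials vanish at each $\eta_k-1$. A component of this locus through our point has dimension at least $\dim\tilde S-nK=\dim S$. The equations force $y=y^0$ on it. So it is finite over $S$, and therefore dominates $S$. Its general point has the form $(s,y^0,\omega f_s)$, where $f_s$ satisfies (\ref{schubert}) at all the original sites. Thus $(s^0,f)$ lies in the closure of $X^\circ$, which is $X$.
\end{proof}

\subsection{Homogeneous chains}

The chain $V_\la(0)^{\otimes\N}$ is always irreducible. For it, the product in (\ref{normal}) is $\phi_I(\ep^\N)$, with $I=I(\la)$.

\begin{corollary}
For every $\la$ and $\N$, and every twist of type (R) or (P), the spectrum on each sector of $V_\la(0)^{\otimes\N}$ is simple. It consists of the $f\in\Omega_d$ such that $W_f=\prod_aW_a$, $\Delta_I(G(0))\ne0$ and
\begin{equation}
\Delta_{(I\setminus\{j\})\cup\{k\}}(G(\ep))=O(\ep^\N)\qquad\text{for all } j\in I,\ k\notin I,\ j<k\le m .
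\end{equation}
\end{corollary}

For the homogeneous antiperiodic spin-$s$ chain of \cite{N}, take $\la=(2s,0)$ and $q=(1,-1)$. The conditions on the minors then say that
\begin{equation}
f_1(u-1)f_2(u-1-k)-(-1)^kf_2(u-1)f_1(u-1-k)
\end{equation}
is divisible by $u^\N$ for $1\le k\le2s$, and does not vanish at $u=0$ for $k=2s+1$.

Whenever $\mathcal B$ acts by normal operators, simplicity gives a basis of eigenvectors with distinct eigenvalues. This applies to homogeneous chains with rectangular $\la$ and $|q_i|=1$ \cite[Proposition 14.1]{KMR}.

Irreducibility cannot simply be omitted from Theorem \ref{main}. For $n=2$, evaluation and coevaluation exhibit $V(0)$ as a direct summand of $\mathcal A=V(0)\otimes V(1)\otimes V(0)$, up to a scalar series. So the six-site chain $\mathcal A\otimes\mathcal A^*$ contains two independent Yangian-invariant vectors. They have the same eigenvalue for every twist.

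\section{Irreducible modules with degenerate spectrum}

For $n=2$, every finite-dimensional irreducible module is a chain, up to a scalar series \cite[Chapter 3]{Mol}. So Theorem \ref{main} covers them all. This is the only such rank.

\begin{theorem}\label{counter}
Let $n\ge3$, and fix any twist of type (R) or (P). There is a finite-dimensional irreducible $\mathrm Y(\gl_n)$-module, one of whose sectors contains two linearly independent joint eigenvectors with the same eigenvalue. On this sector $\mathcal B$ has no cyclic vector.
\end{theorem}

Until the end of the proof we take $n=3$, $m=12$, $z=0$, $p=\ep^4$, $K=246$ and $d=(100,100,100)$. For a triple $I=I(\la)\subset[1,12]$ write $V_I=V_\la(0)$. For a partition $\pi$ of $[1,12]$ into four triples, let $\V_\pi$ be the tensor product of the corresponding $V_I$. It has $54$ boxes, and $|d|=54+K$.

For a subquotient $\HH$ of some $\V_\pi$, put $\HH(y)=\HH\otimes V(y_1)\otimes\cdots\otimes V(y_K)$. Let $X_\HH\subset\Omega_d$ be the set of eigenvalues on $\HH(y)[d]$, as $y$ runs over $\C^K$. It is the image, under a finite map, of the support of a module that is free over $\C[y]$. So it is closed, and of pure dimension $K$ if nonempty. By (F3), the eigenvalues on $\HH(y)$ do not depend on the order of the $y_j$.

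\subsection{A singular variety of flags}

Consider flags of lattices $\C[[\ep]]^3=L_0\supset L_1\supset\dots\supset L_{12}=\ep^4L_0$ with one-dimensional steps. For $i\in\Z/4$ put
\begin{equation}
A_i=\ep^{1-i}L_{3i-3},\qquad B_i=\ep^{1-i}L_{3i-2}.
\end{equation}
Let $\mathcal P$ be the closed subscheme of the scheme of flags defined by
\begin{equation}\label{P}
B_i\subset A_{i+1},\qquad \ep A_i\subset B_j\qquad\text{for all }i,j .
\end{equation}
Call a flag \emph{nondegenerate} if $A_i\ne A_{i+1}$ and $B_i\ne B_{i+1}$ for all $i$. Call it \emph{collapsed} if all the $A_i$ coincide and all the $B_i$ coincide. In the language of \cite{FKK}, the nondegenerate flags belong to the $\mathfrak{sl}_3$ web with one octagonal face.

Let $\mathcal C$ be the scheme of pairs $(a,b)$ of $2\times3$ and $3\times2$ matrices with $ab=0$ and $ba=0$. This is a variety of circular complexes, as in \cite{Str}.

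\begin{lemma}\label{model}
\textsf{I)} The nondegenerate locus of $\mathcal P$ is irreducible of dimension $12$.

\textsf{II)} Near a collapsed flag, $\mathcal P$ is smooth of relative dimension $6$ over a neighbourhood of $0\in\mathcal C$.

\textsf{III)} $\mathcal C$ has three components, each of dimension $6$: $\{a=0\}$, $\{b=0\}$ and $Z=\{\operatorname{rk}a\le1,\ \operatorname{rk}b\le1\}$. They meet pairwise in dimension at most $4$. The closure of the nondegenerate locus corresponds to $Z$. The scheme $\mathcal C$ is generically reduced along $Z$, and the variety $Z$ is not Gorenstein at $0$.
\end{lemma}

\begin{proof}
By the first condition in (\ref{P}), each $L_{3i-1}$ is a free choice in a projective line. These choices contribute four dimensions.

\textsf{I)} We have $\ep A_1\subsetneq\sum_i\ep A_i\subset\bigcap_jB_j\subsetneq B_1$, and $B_1/\ep A_1$ has dimension two. So the two middle lattices coincide; call them $C$. In the projective plane of $\ep^{-1}C/C$, the $B_i$ are the vertices and the $A_i$ the sides of a quadrilateral, and $A_1$ is given. The choice of $C$ contributes two dimensions, and the vertices contribute six. The parameter space is irreducible.

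\textsf{II)} The choice of $B_4$ is a point of a projective plane, on which $GL_3$ acts transitively. So we may fix $B_4=\langle\mathbf e_0,\mathbf e_1,\mathbf e_2\rangle$ and $A_1=\langle\ep^{-1}\mathbf e_0,\mathbf e_1,\mathbf e_2\rangle$. Let $E=\C\mathbf e_1\oplus\C\mathbf e_2$. By (\ref{P}), all the $A_i$ and $B_j$ lie between $\ep A_1$ and $\ep^{-1}B_4$. Near the collapsed flag they have unique presentations modulo $\ep A_1$,
\begin{equation*}
A_i=\big\langle\ep^{-1}(\mathbf e_0+\alpha_i),\ \ e+\ep^{-1}\delta_ie\big\rangle_{e\in E},\qquad
B_j=\big\langle e+\ep^{-1}(\beta_j(e)\mathbf e_0+\gamma_je)\big\rangle_{e\in E}.
\end{equation*}
Here $\alpha_i\in E$, $\beta_j\in E^*$ and $\gamma_j,\delta_i\in\operatorname{End}E$, and $\alpha_1,\delta_1,\beta_4,\gamma_4$ vanish.

The inclusion $B_j\subset A_i$ reads $\gamma_j=\delta_i+\alpha_i\beta_j$. Imposing it for $i=j$ and $i=j+1$ determines all the $\gamma_j$ and $\delta_i$. It leaves the single relation $\sum_{j=1}^3(\alpha_j-\alpha_{j+1})\beta_j=0$.

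The inclusion $\ep A_i\subset B_j$ says that $\beta_j$ and $\gamma_j$ kill $\alpha_i$ and the image of $\delta_i$. All the $\gamma$ and $\delta$ are sums of products $\alpha\beta$, so this is equivalent to $\beta_j\alpha_i=0$ for all $i,j$. The lattices are then automatically stable under $\ep$. Let $a$ have columns $\alpha_j-\alpha_{j+1}$ and let $b$ have rows $\beta_j$, for $j=1,2,3$. The equations are exactly $ab=0$ and $ba=0$.

\textsf{III)} If $a$ or $b$ has rank two, the other matrix vanishes. The points of $Z$ are the pairs $a=e\,\alpha$, $b=\beta\,e^\perp$, where $e\in E$, $e^\perp=\det(e,\cdot)$, and $\alpha,\beta$ are a row and a column of length three with $\alpha\beta=0$. So $Z$ is the cone over the Segre embedding of $\mathbb P^1\times Q^4$, where $Q^4\subset\mathbb P^5$ is a smooth quadric. It meets each linear component in the $4$-dimensional variety of matrices of rank at most one. The two linear components meet only at $0$. Nondegenerate flags have $a\ne0$ and $b\ne0$, and a general point of $Z$ is nondegenerate.

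At the point where $a_{11}=b_{22}=1$ and the other entries vanish, the linearized equations are
\begin{equation*}
da_{22}=da_{23}=db_{11}=db_{31}=da_{12}+db_{12}=da_{21}+db_{21}=0 .
\end{equation*}
So $\mathcal C$ is smooth of dimension $6$ there. Finally, if the cone $Z$ were Gorenstein at its vertex, the canonical bundle of $\mathbb P^1\times Q^4$ would be a power of $\mathcal O(1,1)$. But it is $\mathcal O(-2,-4)$.
\end{proof}

Let $\mathcal Y\subset\mathcal P\times\Omega_d$ be the scheme of pairs such that $g_j\in L_{j-1}$ for $1\le j\le12$, and $g_{j+1},g_{j+2},g_{j+3}$ generate $L_j$ for $0\le j\le12$. A point of $\mathcal Y$ is determined by its $f$.

These conditions involve only the jets of $f$ modulo $\ep^5$ at $15$ integers. The first set consists of $\sum_j(j-1)=66$ independent linear conditions. The second set is open. It holds for general $g_j$, because $L_{j+k}$ has codimension at most $k$ in $L_j$ modulo $\ep L_j$. So $\mathcal Y\to\mathcal P$ is smooth and surjective, and its fibres are open subsets of affine spaces of dimension $234$. In particular, the nondegenerate part of $\mathcal Y$ is irreducible of dimension $K$.

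On $\mathcal Y$, the determinant of a basis of $L_j$ has order $j$. Hence $W_f=W^0(u)\prod_{j=1}^K(u-y_j)$, where $W^0$ is the polynomial $\prod_aW_a$ common to all the $\V_\pi$.

\begin{lemma}\label{general}
Every fibre of $\mathcal Y\to\mathcal P$ contains an $f$ whose roots $y_j$ lie in distinct nonzero classes of $\C/\Z$.
\end{lemma}

\begin{proof}
Since $15\cdot5+6\le100$, six further values or derivatives of each $f_i$ can be varied freely along the fibre. At a given integer, $W_f/W^0$ is nonzero for general $f$. Indeed, either this follows from the definition of $\mathcal Y$, or some columns of the determinant are free and the others belong to a basis of $L_0$ or $L_{12}$.

For $u\notin\Z$ and an integer $k\ge1$, the conditions $W_f(u)=W_f'(u)=0$ and $W_f(u)=W_f(u+k)=0$ each have codimension two in the fibre. Letting $u$ vary, we find that only countably many proper subvarieties must be avoided.
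\end{proof}

\subsection{Construction of the module}

For a permutation $\sigma$ of $\Z/4$, let $\V_\sigma$ be the chain with triples $I_{i,\sigma(i)}$, where $I_{i,j}=\{3i-2,\,3j-1,\,3j\}$. Let $\sigma_+(i)=i+1$.

\begin{lemma}\label{exists}
$X_{\V_{\sigma_+}}$ contains a point $f^1$ of $\mathcal Y$ whose flag is nondegenerate and whose roots are as in Lemma \ref{general}.
\end{lemma}

\begin{proof}
Take four linear forms $h_i$ on $\C^3$, any three of them independent. For small $\zeta\in\C^4$, with $t_i=\ep-\zeta_i$ and indices modulo $4$, put
\begin{equation*}
A_{i+1}=\{v\in\C[\ep]^3:\ h_i(v(\zeta_i))=0\},\qquad B_i=A_i\cap A_{i+1}.
\end{equation*}
Put $\theta_1=1$ and $\theta_{i+1}=\theta_it_{i-1}$. Define $L_{3i-3}=\theta_iA_i$ and $L_{3i-2}=\theta_iB_i$. Choose the $L_{3i-1}$, and a basis of $L_0$, holomorphically in $\zeta$. This is a family of flags with $L_{12}=t_1t_2t_3t_4L_0$, in which the steps indexed by $I_{i,i+1}$ are supported at $\ep=\zeta_i$. At $\zeta=0$ it gives a nondegenerate point of $\mathcal P$.

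Choose $f^1$ over this point by Lemma \ref{general}. Extend it to a holomorphic family $f(\zeta)$ satisfying the linear conditions $g_j\in L_{j-1}(\zeta)$. For distinct $\zeta_i$, the tuple $f(\zeta)$ satisfies (\ref{schubert}) at $z_i=\zeta_i$. Together with the remaining roots of $W_{f(\zeta)}$, it gives a point of $X^\circ$. Now let $\zeta\to0$ and apply Proposition \ref{closure}.
\end{proof}

Fix a composition factor $\HH$ of $\V_{\sigma_+}$ such that $f^1\in X_\HH$.

Let $f$ be an eigenvalue on $\HH(y)[d]$, where the $y_j$ are distinct non-integers. Let $\mathcal E_f$ be the corresponding summand of the family $\HH(\cdot)[d]$, completed at $y$. Let $R_f$ be the image of $\hat{\mathcal O}_{\Omega_d,f}$ in $\operatorname{End}\mathcal E_f$. By Hensel's lemma, $R_f$ contains the coordinates $y_j$.

\begin{lemma}\label{inY}
The point $f$ lies in $\mathcal Y$, and $R_f$ is a quotient of $\hat{\mathcal O}_{\mathcal Y,f}$.
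\end{lemma}

\begin{proof}
Suppose that $\HH$ is a composition factor of $\V_\pi$. Then $R_f$ is a quotient of the ring $R$ of Section \ref{cluster} for $\V_\pi(y)$, with all $\zeta_a$ sent to zero. So parts \textsf{I)} and \textsf{II)} of Lemma \ref{lattices} hold over $R_f$ for this $\pi$. The lattices themselves depend only on $f$, not on $\pi$.

The choice $\sigma_+$ gives $\ep L_{3i-2}\subset L_{3i}$, that is, $B_i\subset A_{i+1}$. The inclusions $\ep A_i\subset B_i$ and $\ep A_i\subset B_{i-1}$ are automatic.

If $\sigma(i)=i$, then (\ref{sandwich}) gives $A_{i+1}=A_i$ for $\V_\sigma$. If $\sigma(i)=i-1$, it gives $B_i=B_{i-1}$. Since the flag of $f^1$ is nondegenerate, $\HH$ occurs in none of these $\V_\sigma$. Among the permutations with $\sigma(3)=4$, only $\sigma_+$ remains.

By (F3) there are vectors $v_1,\dots,v_{12}$, with three components in the Grothendieck ring, such that $[V_I]=\det(v_k)_{k\in I}$. This is the relation with Pl\"ucker coordinates used in \cite{HL}. With $\nu_j=v_{3j-1}\times v_{3j}$ we have $[V_{I_{i,j}}]=v_{3i-2}\cdot\nu_j$. Therefore
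\begin{align*}
\sum_{\sigma(3)=4}\pm[\V_\sigma]&=[V_{\{7,11,12\}}]\,\det(v_1,v_4,v_{10})\,\det(\nu_1,\nu_2,\nu_3)\\
&=[V_{\{7,11,12\}}]\,[V_{\{1,4,10\}}]\,\big([V_{\{2,3,6\}}][V_{\{5,8,9\}}]-[V_{\{2,3,5\}}][V_{\{6,8,9\}}]\big).
\end{align*}
The coefficient of $[\HH]$ on the left is nonzero. So $\HH$ occurs in one of the two chains on the right. In both, the interval $(0,4]$ meets only two triples, and the interval $(1,6]$ contains a triple. By (\ref{sandwich}), $\ep^2L_0\subset L_4$ and $L_6\subset\ep L_1$. These inclusions say that $\ep A_1\subset B_2$ and $\ep A_3\subset B_1$.

Shifting all positions by multiples of $3$ modulo $12$ gives $\ep A_i\subset B_{i+1}$ and $\ep A_{i+2}\subset B_i$ for every $i$. So all of (\ref{P}) holds over $R_f$, and we have an $R_f$-point of $\mathcal Y$. The resulting map $\hat{\mathcal O}_{\mathcal Y,f}\to R_f$ is onto, because its image contains that of $\hat{\mathcal O}_{\Omega_d,f}$.
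\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{inY}, near $f^1$ the variety $X_\HH$ lies in the nondegenerate part of $\mathcal Y$. That part is irreducible of dimension $K$, and $X_\HH$ has pure dimension $K$. So $X_\HH$ contains the whole nondegenerate part, and its closure. By Lemma \ref{model}, this closure includes the fibres over the collapsed flags.

Choose $f^0$ in such a fibre, with roots $y^0$ as in Lemma \ref{general}. The module $\HH(y^0)$ is irreducible by (F4). Suppose that its spectrum on the sector $d$ is simple. By Lemma \ref{form}, that sector is the regular representation of a Frobenius algebra. Nakayama's lemma gives $\mathcal E_{f^0}\simeq R_{f^0}$. So $R_{f^0}$ is finite and free over $\C[[y-y^0]]$, with Gorenstein closed fibre. Hence $R_{f^0}$ is Gorenstein of dimension $K$.

By Lemmas \ref{model} and \ref{inY}, $R_{f^0}$ is a quotient of
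\begin{equation*}
\hat{\mathcal O}_{\mathcal Y,f^0}\simeq\hat{\mathcal O}_{\mathcal C,0}[[x_1,\dots,x_{K-6}]].
\end{equation*}
This ring has dimension $K$. Its three minimal primes are those of $\mathcal C$, since the components of $\mathcal C$ are cones. So the spectrum of $R_{f^0}$ is a union of these components, and it includes the one given by $Z$.

A Cohen--Macaulay local ring is connected in codimension one \cite[Theorem 18.12]{Eis}, whereas the three components meet in codimension at least two. So $Z$ is the only component. The ring $R_{f^0}$ is then Cohen--Macaulay and generically reduced, hence reduced. It follows that $R_{f^0}\simeq\hat{\mathcal O}_{Z,0}[[x_1,\dots,x_{K-6}]]$, which is not Gorenstein. This contradiction proves the theorem for $n=3$.

Now let $n>3$, and apply the above to the twist $(q_1,q_2,q_3)$. Let $(\mu_1(u),\mu_2(u),\mu_3(u))$ be the highest weight of $\HH(y^0)$. The irreducible $\mathrm Y(\gl_n)$-module of highest weight $(\mu_1,\mu_2,\mu_3,\mu_3,\dots,\mu_3)$ is finite-dimensional, by Drinfeld's classification. Consider the $\mathrm Y(\gl_3)$-submodule generated by its highest vector. For $j>3$, the $\M_{ij}(u)$ with $i<j$ vanish on this submodule, and $\M_{jj}(u)$ acts by $\mu_3(u)$.

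Any $\mathrm Y(\gl_3)$-singular vector in the submodule is therefore singular for $\mathrm Y(\gl_n)$. So the submodule is irreducible, and it is isomorphic to $\HH(y^0)$. On it, the $\T_k$ of $\gl_n$ are combinations of those of $\gl_3$ with scalar coefficients. The two eigenvectors thus remain joint eigenvectors with equal eigenvalues. In case (P) they remain singular. Lemma \ref{form} gives the last assertion.
\end{proof}

\section{Conclusion and outlook}

For periodic boundary conditions and for regular diagonal twists, every irreducible rational $\gl_n$ chain has simple spectrum, and its eigenvalues are given by the explicit conditions of Theorem \ref{main}. The existence of a cyclic vector also provides a basis of each sector made of monomials in the conserved charges acting on one state. The components of a left eigenvector in this basis are the same monomials in its eigenvalues. Bases of the kind introduced in \cite{MN1} therefore exist for all irreducible chains, including the homogeneous ones.

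Theorem \ref{counter} shows that, for $n\ge3$, irreducibility of a Yangian module is not enough to guarantee this. Its proof establishes existence only, and we have not tried to minimize the size of the module. It would be interesting to classify the irreducible modules that are perfectly integrable.

We have not treated non-diagonalizable or partially degenerate twists, nor the determinant formulae for scalar products and form factors obtained in \cite{N}. The normal form (\ref{normal}) stays regular when inhomogeneities collide, and it may be a useful starting point for the latter.

\end{document}
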